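\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eorb}{e_{\mathrm{orb}}}

\begin{document}

\title[Isolated singularities admitting QHD smoothings]{Isolated surface singularities admitting rational homology disk smoothings are normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a reduced isolated complex surface singularity is normal if it has a smoothing with vanishing second Betti number. The classification of singularities admitting rational homology disk smoothings therefore holds without the normality hypothesis. A nonnormal example would give a rational homology projective plane with nef canonical class and a star-shaped boundary. Diagonal embeddings and vanishing theorems leave six boundaries, which we exclude by cyclic covers and explicit anticanonical models. We also prove a cubic restriction on the geometric-genus representation of the canonical cover. It bounds the genus of the cover by one third of the index, and the integer part of this bound is attained for every index.
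\end{abstract}

\maketitle

\section{Introduction}

Let \((V,0)\) be a reduced complex germ of pure dimension two with an isolated singularity, and let \(\pi\colon\cV\to\mathbb D\) be a smoothing with Milnor fiber \(F\). We call \(\pi\) a \emph{rational homology disk smoothing} (QHD smoothing) if \(F\) has the rational homology of a point. For normal \(V\), this amounts to \(b_2(F)=0\), since \(b_1(F)=0\) by Greuel--Steenbrink~\cite{GS}. Nonnormal isolated singularities have many further smoothings, and \(b_1(F)\) can then be positive; see Popescu-Pampu~\cite{PP}.

The normal singularities with a QHD smoothing are now known. Examples go back to Wahl~\cite{W81}. Stipsicz--Szab\'o--Wahl~\cite{SSW} restricted the resolution graphs, Bhupal--Stipsicz~\cite{BS} determined the star-shaped ones, and Wahl~\cite{W11} and Fowler~\cite{Fo} determined the analytic structures. Beke--Park--Shin--Stipsicz~\cite{BPSS} and Park--Shin~\cite{PS1} proved that there are no others. Park--Shin~\cite{PS} then derived the list by new methods and constructed the smoothings by equations. The starting point of this classification is Durfee's formula, which shows that a normal \(V\) with \(b_2(F)=0\) is rational. For nonnormal \(V\), that argument does not show that the normalization is rational. Its minimal good resolution may even contain \((-1)\)-curves, and then the graph list of~\cite{SSW} does not apply.

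Our main result removes the normality hypothesis.

\begin{maintheorem}[Normality and classification]\label{thm:main}
Let \((V,0)\) be a reduced isolated complex surface singularity. If it has a smoothing with \(b_2(F)=0\), then it is normal, and the smoothing is QHD. Consequently, the reduced isolated surface singularities with such a smoothing are:
\begin{enumerate}
\item the cyclic quotients \(\frac1{p^2}(1,pq-1)\), where \(p>q>0\) are coprime;
\item the weighted homogeneous singularities with the three-arm graphs of \cite[Table~1]{PS};
\item the weighted homogeneous singularities with the four-arm graphs and cross ratios of \cite[Table~2]{PS}.
\end{enumerate}
\end{maintheorem}

\begin{proof}
Suppose that \(V\) is not normal. Theorem~\ref{thm:model} shows that the graph of its normalization is star-shaped. Propositions~\ref{prop:weightone}, \ref{prop:lattice}, and~\ref{prop:six} leave six graphs, and Lemmas~\ref{lem:integral}, \ref{lem:E6}, and~\ref{lem:E7} exclude them. These results are proved below. Thus \(V\) is normal, and the remaining assertions are the results recalled above.
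\end{proof}

The proof of normality does not use \cite{BPSS,PS1,PS}. The conclusion fails for \(b_2(F)=1\). Indeed, an indecomposable bundle \(\mathcal E\) of rank two and degree one on an elliptic curve is ample and has a nowhere vanishing section. This section is a function on the threefold obtained by contracting the zero section of \(\mathcal E^\vee\). Its Milnor fiber has the homotopy type of the elliptic curve, so its zero fiber is not normal. The conclusion also fails for nonisolated singularities: the smoothing \(v^2=w(wz+\tau)\) of the pinch point is QHD.

Our second result concerns the canonical cover \(B\) of a singularity in Theorem~\ref{thm:main}. Let \(r\) be the index, and let \(\chi\) be the inverse of the character by which \(\boldsymbol\mu_r\) acts on a generator of \(\omega_B\). Put \(\mathcal P=H^1(X_B,\cO_{X_B})\) for an equivariant resolution \(X_B\), and let \(p_j\) be the multiplicity of \(\chi^j\) in \(\mathcal P\). Park--Shin~\cite[Theorem~5.1]{PS} proved that \(p_0=0\) and \(p_j+p_{-j}\le1\). This refines the classical inequality \(2p_g(B)\le r-1\); see \cite[Section~2.3]{SSW}.

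\begin{maintheorem}[Characters of the canonical cover]\label{thm:char}
For every singularity in Theorem~\ref{thm:main}, the character \(\chi\) occurs neither in \(\mathcal P^{\otimes2}\) nor in \(\mathcal P^{\otimes3}\). Moreover,
\[
p_g(B)\le\lfloor r/3\rfloor,
\]
and for every \(r\ge2\) there is a singularity of index \(r\) for which equality holds.
\end{maintheorem}

In the noncyclic case \(p_1=1\), so the cubic restriction contains the relation \(p_jp_{-j}=0\).

\subsection{Canonical models and diagonal embeddings}

As in Koll\'ar--Shepherd-Barron~\cite{KSB}, we pass to the canonical model of the total space after a base change. Every exceptional surface contributes positively to the Euler characteristic of \(F\). Hence there is only one, and its double curves are strongly restricted. We study its normalization by lattice embeddings, the orbifold Bogomolov--Miyaoka--Yau inequality, and elliptic fibrations. Such tools were used for homology planes by Gurjar--Shastri~\cite{GuS} and for rational homology projective planes by Hwang--Keum~\cite{HK}. The main case is central weight one, where we extend the coefficient arguments of~\cite{SSW}. The last three graphs lead to Okamoto's spaces of initial conditions for the second and fourth Painlev\'e equations; see Sakai~\cite{Sa}.

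\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects properties of Milnor fibers. Section~\ref{sec:model} constructs the projective surface, and Sections~\ref{sec:restrictions}--\ref{sec:six} show that it does not exist. Section~\ref{sec:char} proves Theorem~\ref{thm:char}.

\section{Properties of Milnor fibers}\label{sec:prelim}

The germ \(\cV\) has depth at least two and an isolated singularity, so it is normal. The monodromy is therefore transitive on the components of \(F\). It fixes \(\partial F\), so \(F\) is connected. Since \(F\) is a Stein surface, \(H_1(F,\partial F)=0\). Thus the link \(\partial F\) is connected, and the normalization \(\overline V\) is a single germ.

\subsection{A criterion for normality}

The following argument is that of Elkik~\cite{El}.

\begin{lemma}\label{lem:elkik}
If \(\overline V\) is smooth or rational, then \(V\) is normal.
\end{lemma}
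\begin{proof}
Let \(g\colon\cW\to\cV\) be a resolution on which the strict transform \(X\) of \(V\) is smooth. By Grauert--Riemenschneider vanishing, \(g_*\omega_{\cW}(X)\) surjects onto \(g_*\omega_X=\omega_{\overline V}=\omega_V\). Hence the residue map \(\omega_{\cV}(V)\to\omega_V\) is surjective. Dually, \(H^2_{\mathfrak m}(\cO_V)\to H^3_{\mathfrak m}(\cO_{\cV})\) is injective, so multiplication by \(\pi\) is surjective on \(H^2_{\mathfrak m}(\cO_{\cV})\). This module has finite length and therefore vanishes. Thus \(\cV\) and \(V\) are Cohen--Macaulay, and \(V\) is normal.
\end{proof}

\subsection{Semi-log-canonical germs}

\begin{lemma}\label{lem:local}
Let \((\cW,w)\) be a canonical threefold germ with a function \(\tau\) whose zero fiber \(W\) is semi-log-canonical and whose other fibers are smooth. Let \(\chi_w\) be the Euler characteristic of its Milnor fiber.
\begin{enumerate}
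\item One has \(\chi_w\ge0\), and \(\chi_w\ge1\) if \(W\) is irreducible.
\item Suppose that \(W\) has exactly two components, both smooth in codimension one. If \(\chi_w=0\), then \(W\cong(xy=0)\subset\frac1n(a,-a,1)\), with \(\gcd(a,n)=1\).
\end{enumerate}
\end{lemma}
\begin{proof}
By van Straten~\cite{vS}, a Milnor fiber of a weakly normal germ with \(\rho\) irreducible components has \(b_1\le\rho-1\). Since \(b_3=0\), this gives
\begin{equation}\label{eq:vS}
\chi_w\ge2-\rho+b_2,
\end{equation}
and proves the assertion for irreducible \(W\).

Passing to the index-one cover multiplies \(\chi_w\) by the index. Let \(W'\) be the central fiber of the cover and \(F'\) its Milnor fiber. By \cite[Theorems~4.21 and~4.24]{KSB}, \(W'\) is normal, a pinch point, a normal crossing point, or a degenerate cusp. In the last case, the covering group is trivial or is generated by an involution which reflects the cycle of components. The first two types are irreducible.

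For a normal crossing point, the cover is \(xy=g(z,\tau)\), and \(\chi(F')\) is the number of zeros of \(g(\cdot,\tau)\) near the origin. If it vanishes, then \(g\) is a unit times a power of \(\tau\). If in addition the group preserves the two components, we may take \(x,y,z\) semi-invariant, and then \(xy\) is invariant. The action on \(W'\) is free in codimension one, so \(W\) has the form in~(2).

For a degenerate cusp, the link is a cycle of lens spaces glued along circles. Thus \(\partial F'\) is a torus bundle over a circle, and \(b_1(\partial F')\le3\). On each normalized component of \(W'\), a generator of \(\omega_{W'}\) is a unit times the toric form \(dx/x\wedge dy/y\). Its period on the torus is nonzero, so the torus is nonzero in \(H_2(F',\Q)\). Hence \(b_2(F')\ge1\), and by duality the injection \(H^1(F',\Q)\to H^1(\partial F',\Q)\) is not surjective. This gives \(b_1(F')\le2\) and \(\chi(F')\ge0\). Under the hypothesis of~(2), the reflection cannot interchange the two sheets along a double curve. Then \(W'\) has two components, and \eqref{eq:vS} gives \(\chi(F')\ge1\).
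\end{proof}

\subsection{Diagonal embeddings}\label{sec:diagonal}

Suppose that \(F\) is a rational homology disk. Then \(\partial F\) is a rational homology sphere, so the minimal good resolution graph \(\Gamma\) of \(\overline V\) is a tree of \(N\) rational curves. The resolution and \(F\) induce the same plane field on the link, up to homotopy. Their invariants \(c_1^2-2\chi-3\sigma\) therefore agree~\cite{Go}, which gives \(K^2+N=0\). As in \cite[Section~2]{SSW}, we glue them along the link and apply Donaldson's theorem. This embeds the lattice of \(\Gamma\) in \(\bigoplus_j\Z e_j\), of rank \(N\) with \(e_i\cdot e_j=-\delta_{ij}\), and sends \(K\) to \(\bk=\sum e_j\). We call the coordinates \emph{columns}.

By adjunction, the sum of the vertices of a connected subtree satisfies \(\sum x_j(x_j+1)=2\). It thus has one of the forms
\[
e_i-\sum_{j\in J}e_j,\qquad -2e_i-\sum_{j\in J}e_j,\qquad i\notin J.
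\]
We call the first \emph{positive}, with \emph{head} \(i\), and the second \emph{negative}. The following facts from \cite[Section~3]{SSW} do not require minimality. Distinct positive vertices have distinct heads, since their product is nonnegative. A vertex adjacent to a subtree with negative sum has product one with that sum, so it is positive and the enlarged sum is again negative. Thus all vertices outside such a subtree are positive. In particular, at most one vertex is negative, and at most one column has no positive entry. Finally, a \((-1)\)-vertex is some \(e_i\), and its neighbors have entry \(-1\) in column \(i\), so its valency is at most three.

\section{The canonical model of the total space}\label{sec:model}

Consider a star-shaped graph with central self-intersection \(-d\) and \(t\) arms. Let \(n_i/a_i\) be the negative continued fractions of the arms, read outwards. In a continued fraction, \(2^m\) stands for \(m\) entries equal to two. Put
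\[
e=d-\sum\frac{a_i}{n_i},\qquad \eta=t-2-\sum\frac1{n_i},\qquad \alpha=\frac\eta e,\qquad
\delta(k)=kd-\sum\Bigl\lceil\frac{ka_i}{n_i}\Bigr\rceil.
\]
By Pinkham~\cite{Pi}, the graph is rational if and only if \(\delta(k)\ge-1\) for all \(k\ge1\).

\begin{theorem}\label{thm:model}
Suppose that \(b_2(F)=0\) and that \(V\) is not normal. Then \(F\) is a rational homology disk, and \(\Gamma\) is star-shaped and not rational, with \(t\ge3\) and \(\alpha\ge1\). There are a projective surface \(Z\) with quotient singularities and an ample curve \(D\cong\PP^1\) on \(Z\) with the following properties.
\begin{enumerate}
\item The surface \(U=Z\setminus D\) has the rational homology of a point. Moreover, \(\rho(Z)=1\) and \(p_g(Z)=q(Z)=0\).
\item On the minimal resolution \(Y\) of \(Z\), the preimage of \(D\) is star-shaped. Its central curve \(D_0\) has square \(d-t\), and its arms are the chains \(n_i/(n_i-a_i)\).
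\item One has \(D^2=e\) and \(K_Z+D\equiv\alpha D\).
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:one} and~\ref{lem:star}, proved below, give the shape of \(\Gamma\), assertions (2) and~(3), and \(\chi(F)=\chi(U)=1\). The surface \(U\) is affine, and its boundary at infinity is a rational homology sphere. Hence \(b_1(U)=b_3(U)=0\), and then \(b_2(U)=0\). By duality, \(H^i(Z,\Q)\cong H^i(D,\Q)\) for \(i=1,2\), which proves~(1). By Lemma~\ref{lem:elkik}, \(\Gamma\) is not rational, so \(\delta(k)\le-2\) for some \(k\ge1\). Since \(\delta(k)\ge ke-\eta-2\), we have \(\alpha\ge k\).
\end{proof}

We use the following case of Langer~\cite[Theorem~0.1]{La}. If \((X,\Theta)\) is a projective log canonical surface pair, \(\Theta\) is reduced, and a multiple of \(K_X+\Theta\) is effective, then
\begin{equation}\label{eq:BMY}
(K_X+\Theta)^2\le3\eorb(X\setminus\Theta).
\end{equation}
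Here \(\eorb\) is the Euler characteristic in which a quotient point of order \(n\) has weight \(1/n\) and any other singular point has weight zero.

\subsection{The exceptional surface}

We may assume that the smoothing is algebraic, by Looijenga~\cite[Appendix]{Lo}. A finite base change affects neither \(V\) nor \(F\). After such a change, \(\cV\) has a semistable resolution. Let \(\phi\colon\cY\to\cV\) be its relative canonical model; see \cite[Chapter~7]{KM}. Then \(\phi\) is an isomorphism over \(\cV\setminus\{0\}\), the threefold \(\cY\) is canonical, \(K_{\cY}\) is \(\phi\)-ample, and the central fiber \(Y_0\) is semi-log-canonical. Canonical singularities are Cohen--Macaulay and \(V\) is not, so \(\phi\) is not an isomorphism.

\begin{lemma}\label{lem:one}
The fiber \(E=\phi^{-1}(0)\) is an irreducible \(\Q\)-Cartier divisor, and \(K_{\cY}\) is numerically a negative multiple of \(E\). The open set \(E^\circ\subset E\) where \(Y_0\) is normal has only quotient singularities, and \(\chi(E^\circ)=\chi(F)=1\). At every nonnormal point \(y\) of \(Y_0\), one has \(\chi_y=0\).
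\end{lemma}
\begin{proof}
The link \(M\) of \(\cV\) has an open book with page \(F\). Since \(H^2(M,F)\cong H_3(F)=0\), we have \(H^2(M,\Q)=0\). The canonical class of a resolution of \(\cV\) is therefore numerically equivalent to an exceptional \(\Q\)-divisor. As \(\cY\) has rational singularities, the difference descends to a \(\Q\)-Cartier divisor on \(\cY\) \cite[Proposition~12.1.4]{KM92}. Thus \(K_{\cY}\equiv-\Theta\) for an exceptional \(\Q\)-Cartier divisor \(\Theta\). By the negativity lemma \cite[Lemma~3.39]{KM}, \(\Theta\) is effective with support \(E\).

Let \(E_i\) be the components of \(E\), and put \(E_i^\circ=E_i\cap E^\circ\). The number \(\chi(F)\) is the integral of \(\chi_y\) over \(E\) with respect to the Euler characteristic. Outside a finite set, \(\chi_y\) is one at normal points of \(Y_0\) and zero at nonnormal points. Hence
\[
1-b_1(F)=\sum_i\chi(E_i^\circ)+\sum_{y\in E^\circ}(\chi_y-1)+\sum_{y\in E\setminus E^\circ}\chi_y.
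\]
The terms of the last two sums are nonnegative by Lemma~\ref{lem:local}. The normalization of \(E_i\) with its conductor is a log canonical pair with ample log canonical class. Thus \eqref{eq:BMY} gives \(\chi(E_i^\circ)\ge\eorb(E_i^\circ)>0\). All the assertions follow.
\end{proof}

\subsection{The double curves}

Let \(S\) be the strict transform of \(V\). The divisor \(S=Y_0-E\) is \(\Q\)-Cartier and \(\phi\)-ample. It is Cohen--Macaulay \cite[Corollary~5.25]{KM} and smooth in codimension one, hence normal. Its conductor curve is \(C=S\cap E\), the exceptional curve of \(S\to\overline V\). Let \(Z\) be the normalization of \(E\), and write its conductor as \(D+\Delta\), where \(D\) is the preimage of \(S\). Since \(D\) supports an ample divisor, it is connected and meets every component of \(\Delta\).

The pairs \((S,C)\) and \((Z,D+\Delta)\) are log canonical. By \cite[Theorem~4.15]{KM}, a point on either boundary is of one of three kinds.
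\begin{itemize}
\item A \emph{plt point} is a cyclic quotient point, possibly smooth, with one coordinate axis as boundary.
\item A \emph{node} is such a point with both axes as boundary.
\item A \emph{dihedral point} has one boundary branch. Its resolution is a chain starting at that branch, with two \((-2)\)-leaves attached to the last curve.
\end{itemize}
The coefficient of the different is less than one at a plt point and equal to one otherwise. The gluing involution \(\iota\) of the normalized conductor preserves the different \cite[Section~5.2]{Ko}. We also use that every germ of the Cohen--Macaulay surface \(Y_0\) is connected in codimension one.

\begin{lemma}\label{lem:star}
One has \(\Delta=0\) and \(C\cong D\cong\PP^1\). The graph \(\Gamma\) is star-shaped with \(t\ge3\), and assertions (2) and~(3) of Theorem~\ref{thm:model} hold.
\end{lemma}
\begin{proof}
Suppose that two components of \(D\) meet at \(z\). Then \(z\) is a node, and its two branches are glued to the two branches of a node of \(C\). The corresponding germ of \(Y_0\) has exactly two components, contrary to Lemmas~\ref{lem:local}(2) and~\ref{lem:one}. Thus \(D\) and \(C\) are irreducible. Since \(\Gamma\) is a tree of rational curves, \(C\cong D\cong\PP^1\). At a general point of \(C\), the threefold has the form \(xy=\pi^k\), so \(S|_Z=D/k\) and \(S|_S=-C/k\). Consequently there is \(\alpha>0\) with
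\[
K_Z+D+\Delta\equiv\alpha D,\qquad K_S+C\equiv-\alpha C,\qquad D^2=-C^2.
\]
As \((K_S+C)\cdot C>0\), the surface \(S\) has at least three singular points on \(C\). Its minimal resolution is therefore the minimal good resolution of \(\overline V\).

By Lemma~\ref{lem:local}(2), plt points of \(C\) are glued to plt points of \(D\) with the complementary chains. By the same lemma, two dihedral points are not glued together. Hence the dihedral points of \(C\) correspond to the points of \(D\cap\Delta\). If there are none, then \(\Delta=0\), and the lemma follows, with \(\alpha=\eta/e\) by adjunction.

Suppose that there is a dihedral point. Its two leaves have the form \(x=e_1-e_2\) and \(x'=e_3-e_4\), with distinct indices. Let \(u\) be their neighbor. A vertex with head \(2\) has positive product with \(x\), and so equals \(u\); the same holds for head \(4\). We may thus assume that column \(2\) has no positive entry. There is only one such column, and two \((-2)\)-vertices cannot have the same negative index. Hence the dihedral point is unique. It follows that \(\Delta\) is irreducible and meets \(D\) at a single node \(z\).

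In the numerical pullback of \(C\), let \(1/m\) be the coefficient of \(u\). The intersection equations along the chain show that \(m\) is an integer and that the curve adjacent to \(C\) has a coefficient with exact denominator \(m\). The contributions of the plt points to \(C^2+D^2=0\) are integral. Thus the cyclic quotient at \(z\) also has order \(m\), and \(D\cdot\Delta=1/m\). Write \(-\bk=\sum c_vv\). The relation \(K_S+C\equiv-\alpha C\) gives \(c_v\ge0\) and \(c_u=1+\alpha/m\). Column \(2\) gives \(c_x\le1\), and \(\bk\cdot x=0\) gives \(c_u=2c_x\). Therefore
\begin{equation}\label{eq:fork}
(K_Z+D+\Delta)\cdot\Delta=\alpha/m\le1.
\end{equation}

The involution \(\iota\) acts on the normalization of \(\Delta\). It fixes the point \(z_0\) over \(z\), since no other point maps into \(S\). By the Hurwitz formula, it fixes another point \(z_1\). By Lemma~\ref{lem:local}(1), the germ of \(Y_0\) at the image of \(z_1\) is reducible. Hence \(z_1\) lies over a node of \(\Delta\), and the second point \(z_2\) over this node is not fixed. The four distinct points \(z_0,z_1,z_2,\iota(z_2)\) have coefficient one in the different. Adjunction gives \((K_Z+D+\Delta)\cdot\Delta\ge2\), contrary to \eqref{eq:fork}.
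\end{proof}

\section{Restrictions on the projective surface}\label{sec:restrictions}

In Sections~\ref{sec:restrictions}--\ref{sec:six}, \((Z,D)\) is the pair of Theorem~\ref{thm:model}. The symbols \(C,E,S\) are free for other uses. Let \(\Lambda\subset Y\) be the union of \(D_0\) and the exceptional curves of \(Y\to Z\). Its components form a basis of \(\operatorname{Pic}(Y)\otimes\Q\).

\subsection{Numerical restrictions}

\begin{lemma}\label{lem:numerical}
\begin{enumerate}
\item One has \(K_Z^2=(\alpha-1)^2e\) and \(K_Z^2+3\eta\le3\). If \(K_Z^2+3\eta>3/2\), then \(U\) is smooth.
\item For \(m\ge0\), one has \(\chi(\cO_Z(mD))=1+\sum_{k=1}^m(\delta(k)+1)\).
\item One has \(\delta(\lfloor\alpha\rfloor)\ge-1\). If \(\delta(1)=-2\), then \(\delta(k)\ge0\) for some \(k\) with \(1\le k\le\alpha\).
\end{enumerate}
\end{lemma}
\begin{proof}
Apply \eqref{eq:BMY} to \((Z,0)\), using \(\eorb(Z)=\eorb(U)-\eta\). A singular point of \(U\) would give \(\eorb(U)\le1/2\). This proves~(1). Assertion~(2) follows from the sequences
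\[
0\to\cO_Z((k-1)D)\to\cO_Z(kD)\to\cO_{\PP^1}(\delta(k))\to0.
\]
Since \(p_g(Z)=0\), we have \(H^2(\cO_Z(kD))=0\) for \(k\ge0\). For \(m=\lfloor\alpha\rfloor\), the divisor \(mD-K_Z\) is ample, so \(H^1(\cO_Z(mD))=0\) by Kawamata--Viehweg vanishing. Thus \(\delta(m)\ge-1\) and \(\chi(\cO_Z(mD))\ge1\), which gives~(3).
\end{proof}

\subsection{Affine diagrams in the boundary}\label{sec:affine}

Suppose that \(\Lambda\) contains a diagram of \((-2)\)-curves of type \(\widetilde E_6\), \(\widetilde E_7\), or \(\widetilde E_8\) centered at \(D_0\). Let \(\Phi\) be its primitive positive cycle of square zero. Riemann--Roch gives a divisor \(G\in|K_Y+\Phi|\). The components of \(G\) outside \(\Phi\) are disjoint from \(\Phi\), so the rest of \(G\) is a multiple of \(\Phi\). This multiple is zero because \(p_g(Y)=0\). Thus \(G\) is disjoint from \(\Phi\).

Since \(q(Y)=0\), a nonzero effective \(\Q\)-divisor which is disjoint from \(\Phi\) and numerically proportional to it defines an elliptic fibration over \(\PP^1\). Its fiber supported on \(\Phi\) equals \(\Phi\), since a simply connected fiber is not multiple.

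\begin{lemma}\label{lem:affine}
At least two components of \(\Lambda\) outside \(\Phi\) meet \(\Phi\).
\end{lemma}
\begin{proof}
There is at least one, since \(\Phi\not\equiv0\). Suppose that \(R\) is the only one. The orthogonal complement of the components of \(\Phi\) is then spanned by \(\Phi\) and the components \(T_i\) of \(\Lambda\) disjoint from \(\Phi\). Write \(G+T\equiv\lambda\Phi\), where \(T\) is a rational combination of the \(T_i\). The inequalities \(T\cdot T_i=-K_Y\cdot T_i\le0\) give \(T\ge0\), and pushing forward to \(Z\) gives \(\lambda\ge1\). We obtain an elliptic fibration \(\varphi\) with fiber \(\Phi\) at infinity, and \(G+T=\sum_{s\in\C}\lambda_s\varphi^*s\).

If some \(\lambda_s\ge1\), then \(G-\varphi^*s\) pushes forward to an effective canonical divisor on \(Z\). This is impossible, so all \(\lambda_s<1\). Hence the integral divisor \(G\) satisfies
\[
G\le\sum_{s\in\C}\bigl(\varphi^*s-(\varphi^*s)_{\mathrm{red}}\bigr).
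\]
The smooth rational curve \(R\) meets \(\Phi\) in one point, so \(\varphi|_R\) is a polynomial of degree \(\nu=\Phi\cdot R\). Its ramification over \(\C\) has degree \(\nu-1\). Therefore \(G\cdot R\le\nu-1\), whereas \(G\cdot R=K_Y\cdot R+\nu\ge\nu\).
\end{proof}

Call \((3,3,3)\), \((2,4,4)\), and \((2,3,6)\) the \emph{Euclidean triples}.

\begin{proposition}\label{prop:weightone}
One has \((t,d)=(3,1)\). Moreover, \(\Gamma\) does not have two arms \([l_1],[l_2]\) for which \((l_1,l_2,l_3)\) is a permutation of a Euclidean triple.
\end{proposition}
\begin{proof}
Suppose that \(d\ge2\). Then \(\Gamma\) belongs to the list in \cite[Theorem~1.8]{SSW} of trees without \((-1)\)-vertices which admit an embedding as in Section~\ref{sec:diagonal}. A star-shaped member of this list has one of the following forms: \(t=3\) and \(d\ge3\); or \(t=3\), with two arms of one vertex; or \(t=4\), with three arms of one vertex forming a Euclidean triple. For \(k\ge1\), we have respectively
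\[
\delta(k)\ge0,\qquad \delta(k)\ge k-2\lceil k/2\rceil,\qquad \delta(k)\ge(d-2)k-2.
\]
Since \(\Gamma\) is not rational, \((t,d)=(4,2)\). The chain complementary to \([l]\) is \([2^{l-1}]\). Thus \(D_0\) and three of its arms form an affine diagram, contrary to Lemma~\ref{lem:affine}.

Hence \(d=1\), and \(t=3\) by Section~\ref{sec:diagonal}. If there are arms \([l_1],[l_2]\) as stated, then \(e>0\) gives \(n_3/a_3>l_3\). The third complementary chain then properly extends \([2^{l_3-1}]\). This again contradicts Lemma~\ref{lem:affine}.
\end{proof}

\section{Three arms and central weight one}\label{sec:lattice}

We first determine the possible diagonal embeddings and then apply Lemma~\ref{lem:numerical}. Note that \(\delta(1)=-2\).

\subsection{The diagonal embeddings}

\begin{proposition}\label{prop:lattice}
The pairs \((n_i,a_i)\) belong to one of the following families. In each family \(L>0\) and \(e=L^2/(n_1n_2n_3)\).
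\begin{enumerate}
\item[(W)] \((b_i(b_{i+1}+1)+1,\,b_i)\) for \(i\in\Z/3\), with \(b_i\ge1\). Here
\[
L=b_1b_2b_3-1,\qquad \alpha=1+(n_1+n_2+n_3)/L.
\]
\item[(N)] \((P,1)\), \((b(c+1)+1,\,b)\), \(((b+1)h+c,\,h)\), with \(P,c\ge2\), \(b\ge1\), and \(h=(P-1)c-1\). Here
\[
L=bh-1,\qquad \alpha=1+P(b+c+1)/L.
\]
\item[(M)] \((P,1)\), \((Q,1)\), \(((c+1)L+cQ,\,L+1)\), with \(P,Q\ge3\) and \(c\ge2\), or with \(Q=2\), \(P\ge4\), and \(c\ge3\). Here
\[
L=c(PQ-P-Q)-P,\qquad \alpha=1+PQ/L.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(e_0\) be the central vertex and \(u_1,u_2,u_3\) its neighbors. These four vertices form the \emph{core}, and the rest of the \(k\)-th arm is the \emph{tail} \(T_k\). Some tail is nonempty, since otherwise \(\alpha=1\), contrary to Lemma~\ref{lem:numerical}(3). The sum over the core has entry \(-2\) in column \(0\). Thus all tail vertices are positive, and the following holds.
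\begin{equation}\label{eq:star}
\text{A subtree containing the core has all its column sums in }\{0,-1\},\text{ except in column }0.
\end{equation}

\emph{The columns.} Let \(e_v\) be the basis vector at the head of a tail vertex \(v\). Besides these \emph{tail columns} and column \(0\), there are three columns, numbered \(1,2,3\). Write
\[
u_k=\bar u_k-e_0-y_k,
\]
with \(\bar u_k\) in columns \(1,2,3\) and \(y_k\ge0\) in the tail columns. By \eqref{eq:star}, the entries of \(y_1+y_2+y_3\) are zero or one. Hence \(\bar u_k\cdot\bar u_l=1\) for \(k\ne l\). Call \(j\in\{1,2,3\}\) \emph{free} if \(\sum\bar u_k\) vanishes in column \(j\). By \eqref{eq:star}, a tail vertex can have a nonzero entry in column \(j\) only if \(j\) is free, and there is at most one such vertex. We say that \(j\) \emph{marks} it. The projections \(\hat v\) of the tail vertices to the tail columns therefore satisfy \(\hat v\cdot\hat w=v\cdot w\) for \(v\ne w\).

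\emph{The arrows.} For tail vertices, write \(v\to w\) if \(e_w\) has coefficient \(-1\) in \(v\). We show that arrows stay within a tail and form no cycle. Let \(v_1,v_2,\ldots\) be a tail, read outwards, and let \(\sigma_i\) be the sum of the core and \(v_1,\ldots,v_i\). Since \(\sigma_{i-1}\cdot v_i=1\), there is a least \(\beta(i)\le i-1\) such that \(e_{v_i}\) has coefficient \(-1\) in \(\sigma_{\beta(i)}\). An arrow to \(v_i\) from another tail would violate \eqref{eq:star}. Let \(i<l\). If \(v_i\to v_l\), then \eqref{eq:star} gives \(\beta(l)=i>\beta(i)\). If \(v_l\to v_i\), then \(v_l\cdot\sigma_{\beta(i)}=0\) forces \(\beta(l)\le\beta(i)\). Thus \(\beta\) never decreases along an arrow and increases along an outward arrow. This excludes cycles.

Let \(\bm_w=\sum_vm_{vw}e_v\), where \(m_{vw}\) counts the directed paths from \(v\) to \(w\), including the empty path. Then \(\bm_w\cdot\hat v=-\delta_{vw}\), and the \(\hat v\) form a basis of the tail columns. Let \(\bm_j=\bm_w\) if \(j\) marks \(w\), and let \(\br_k=\bm_w\) if \(w\) is the first vertex of \(T_k\). These vectors are zero if there is no such \(w\). The products of \(u_k\) with the tail vertices give
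\begin{equation}\label{eq:y}
y_k=\br_k-\sum_{j=1}^3\bar u_{kj}\bm_j,
\end{equation}
where \(\bar u_{kj}\) are the entries of \(\bar u_k\). A sink \(v\) has \(\hat v=e_v\), and \(v^2\le-2\) shows that it is marked. In particular, there is a free column.

\emph{The core.} Suppose that some \(\bar u_k\) has square \(-1\), say \(\bar u_1=e_1\). Then \(\bar u_2+e_1\) and \(\bar u_3+e_1\) lie in columns \(2,3\) and have product two. Up to symmetry they are
\[
(e_2,-2e_2),\quad(e_2-e_3,e_3-e_2),\quad(e_2,-2e_2-e_3),\quad\text{or}\quad(e_2-e_3,-2e_2).
\]
The last two pairs leave no free column. If no square is \(-1\), then \(6+\sum\bar u_k^2=(\sum\bar u_k)^2\ge-2\), so one vector has square \(-2\), say \(e_1-e_2\). Another is positive, and must be \(e_2-e_3\) or \(e_3-e_1\). After renumbering, these two vectors are \(e_1-e_2\) and \(e_2-e_3\). The third is \(e_3-e_1\) or \(-2e_1-e_2\), and the latter leaves no free column. There remain three types:
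\[
\begin{array}{c|l|c|c}
&\bar u_1,\ \bar u_2,\ \bar u_3&(l_1,l_2,l_3)&\text{free columns}\\\hline
\mathrm{II}&e_1,\ e_2-e_1,\ -2e_2-e_1&(2,3,6)&3\\
\mathrm{III}&e_1,\ e_2-e_3-e_1,\ e_3-e_2-e_1&(2,4,4)&2,3\\
\mathrm{IV}&e_1-e_2,\ e_2-e_3,\ e_3-e_1&(3,3,3)&1,2,3
\end{array}
\]
Here \(-u_k^2=l_k+|y_k|\), where \(|\cdot|\) is the sum of the entries.

\emph{The tails.} The free columns do not all mark the same vertex. Otherwise only one tail would be nonempty, and \eqref{eq:y} would give \(y_k=0\) on the other arms, contrary to Proposition~\ref{prop:weightone}. This excludes type~II. Order the free columns cyclically. For free \(k\), equation~\eqref{eq:y} reads
\[
y_k=\br_k-\bm_k+\bm_{k+1}\ge0.
\]
In type~III, this gives \(\bm_2=\bm_3\) on the columns of \(T_1\), so \(T_1\) is empty.

Let \(T_i\) be nonempty, and restrict all vectors to its columns. Then
\[
\bm_{i+1}\le\cdots\le\bm_i,\qquad \bm_i-\bm_{i+1}\le\br_i.
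\]
Thus \(i\) marks a vertex \(w\) of \(T_i\), and every marked vertex of \(T_i\) has a path to \(w\). Hence \(w\) is the unique sink. Column \(i+1\) does not mark \(w\), since otherwise all free columns would. So \(\bm_{i+1}\) vanishes at \(w\), and \(\br_i\) does not. This means that \(w=v_1\). The entries of \(\br_i=\sum y_k\) are at most one, so every vertex has exactly one path to \(v_1\). Each other vertex thus has one outgoing arrow, which joins two vertices with product one. Therefore
\[
\hat v_1=e_{v_1},\qquad \hat v_l=e_{v_l}-e_{v_{l-1}}\quad(l>1).
\]

Put \(s_j=|\bm_j|\). If \(s_j>0\), then \(j\) marks the \(s_j\)-th vertex from the outer end of a tail. Up to cyclic permutation, the arms are as follows; the string \(3,2^{-1},3\) is read as \(4\).
\[
\begin{array}{l|l}
\text{IV, one mark per tail}&[3+s_{k+1},2^{s_k}],\quad k\in\Z/3\\
\text{IV, only \(1,3\) on \(T_1\)}&[3+s_1-s_3],\ [3+s_3,2^{s_2}],\ [3+s_2,2^{s_1-s_3},3,2^{s_3-1}]\\
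\text{III, one mark per tail}&[2],\ [4+s_3,2^{s_2}],\ [4+s_2,2^{s_3}]\\
\text{IV, \(1,2,3\) on \(T_1\)}&[3+s_1-s_3],\ [3+s_3-s_2],\\
&\quad[3+s_2,2^{s_1-s_3},3,2^{s_3-s_2-1},3,2^{s_2-1}]\\
\text{III, \(2,3\) on \(T_2\)}&[4+s_2-s_3],\ [2],\ [4+s_3,2^{s_2-s_3},3,2^{s_3-1}]
\end{array}
\]
The first case is (W), with \(b_k=s_k+1\). The next two are (N), with \(b=s_2+1\) and respectively \(c=s_3+1\) and \(c=s_3+2\). The last two are (M), with \(c=s_2+1\) and \(c=s_3+2\). The formulas for \(e\) and \(\alpha\) follow by substitution in \(e=1-\sum a_i/n_i\) and \(\eta-e=\sum(a_i-1)/n_i\).
\end{proof}

\subsection{Reduction to six graphs}

\begin{proposition}\label{prop:six}
The graph \(\Gamma\) is one of the following.
\[
\begin{array}{c|l|c|l}
&(n_i,a_i)&\alpha&\text{\rm complementary chains}\\\hline
\Gamma_1&(4,1),(3,1),(24,7)&3&[2^3],\ [2^2],\ [2,2,4,2,2]\\
\Gamma_2&(6,1),(4,1),(20,9)&4&[2^5],\ [2^3],\ [2,6,2]\\
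\Gamma_3&(3,1),(9,2),(18,5)&3&[2^2],\ [2^3,3],\ [2,2,3,3]\\
\Gamma_4&(3,1),(10,3),(14,3)&13/4&[2^2],\ [2,2,4],\ [2^3,3,2]\\
\Gamma_5&(4,1),(7,2),(17,5)&29/9&[2^3],\ [2,2,3],\ [2,2,4,2]\\
\Gamma_6&(5,1),(4,1),(16,7)&13/3&[2^4],\ [2^3],\ [2,5,2]
\end{array}
\]
For \(\Gamma_3,\ldots,\Gamma_6\), the surface \(U\) is smooth.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:numerical}(3) gives \(1\le k\le\alpha\) with \(\sum\lceil ka_i/n_i\rceil\le k\). Hence \(\alpha\ge3\). Also \(\alpha\ge4\) if some \(a_i/n_i>1/3\), and \(\alpha\ge6\) if one arm is \((2,1)\) and another has \(a_i/n_i>1/4\). We omit throughout the graphs excluded by Proposition~\ref{prop:weightone}.

In (W), Lemma~\ref{lem:numerical}(1) reads \((n_1+n_2+n_3)^2\le3(n_1n_2+n_2n_3+n_3n_1)\). Thus the \(n_i\) are equal. Since \(b_in_{i+1}=n_i+L\), the \(b_i\) have a common value \(b\), and \(\alpha=1+3/(b-1)\). Then \(b=2\), \(\alpha=4\), and \(\delta(4)=-2\), contrary to Lemma~\ref{lem:numerical}(3).

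In (M) with \(Q=2\), we have \(P\ge5\) and \(\alpha\le1+P/(P-3)<4\), which is impossible. For \(P,Q\ge3\), the bound \(\alpha\ge3\) gives \((3P-4)(Q-2)\le8\), with equality only if \(c=2\). This leaves \((P,Q,c)=(4,3,2)\), which is \(\Gamma_1\).

In (N), the number \(\alpha\) decreases in each of \(P,b,c\). For \(P\ge3\) and \(b\ge2\), the bound \(\alpha\ge3\) leaves
\[
(P,b,c)=(3,2,2),\ (3,2,3),\ (3,3,2),\ (4,2,2).
\]
For \(P\ge3\) and \(b=1\), the third arm has \(a_3/n_3>1/3\). The bound \(\alpha\ge4\) reads \((2P-3)(c-1)\le9\) and leaves
\[
(3,1,2),\ (3,1,3),\ (5,1,2),\ (6,1,2).
\]
For \(P=2\), the data are symmetric in \(b\) and \(h=c-1\), so assume \(b\le h\). The bound \(\alpha\ge4\) for \(b\ge2\) leaves \((2,2,3)\), and the bound \(\alpha\ge6\) for \(b=1\) leaves \((2,1,3)\). Five of these ten triples violate Lemma~\ref{lem:numerical}(3):
\[
\begin{array}{c|l|c|l}
(P,b,c)&(n_i,a_i)&\alpha&\\\hline
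(3,2,2)&(3,1),(7,2),(11,3)&4&\delta(4)=-2\\
(2,2,3)&(2,1),(9,2),(9,2)&5&\delta(5)=-2\\
(2,1,3)&(2,1),(5,1),(7,2)&11&\delta(11)=-2\\
(3,1,2)&(3,1),(4,1),(8,3)&7&\delta(k)<0\text{ for }1\le k\le7\\
(3,1,3)&(3,1),(5,1),(13,5)&19/4&\delta(k)<0\text{ for }1\le k\le4
\end{array}
\]
The other five give \(\Gamma_2,\ldots,\Gamma_6\). For \(\Gamma_3,\ldots,\Gamma_6\), one has \(K_Z^2+3\eta>2\), so \(U\) is smooth.
\end{proof}

\section{The six remaining graphs}\label{sec:six}

\subsection{Cyclic covers}

\begin{lemma}\label{lem:integral}
The graphs \(\Gamma_1,\Gamma_2,\Gamma_3\) do not occur.
\end{lemma}
\begin{proof}
The class \(\tau=K_Z-(\alpha-1)D\) is torsion. Lemma~\ref{lem:numerical}(2) gives \(\chi(\cO_Z((\alpha-1)D))=0\), so \(H^1(\cO_Z(\tau))\ne0\) by duality. The associated cyclic cover \(\widetilde Z\to Z\), which is \'etale over the smooth locus, thus has \(q(\widetilde Z)>0\). The preimage \(\widetilde D\) of \(D\) is smooth and ample, hence irreducible. Its ramification indices over \(D\) are the local orders \(n_i/\gcd(n_i,\alpha a_i-1)\) of \(\tau\). For the three graphs these are \((2,3,6)\), \((2,4,4)\), and \((3,9,9)\).

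In the first two cases \(\widetilde D\) is elliptic, so \(q(\widetilde Z)=1\). The Albanese map descends to a nonconstant morphism from \(Z\) to a curve, contrary to \(\rho(Z)=1\).

In the third case \(U\) is smooth, so \(|H_1(U,\Z)|^2=en_1n_2n_3=81\). The covering group is a cyclic quotient of \(H_1(U,\Z)\) of order divisible by nine. Thus it equals \(H_1(U,\Z)\cong\Z/9\), and the preimage \(\widetilde U\) of \(U\) corresponds to the commutator subgroup of \(\pi_1(U)\). A finite \(3\)-group with cyclic abelianization is cyclic, so this subgroup has no quotient \(\Z/3\). Hence \(b_1(\widetilde U)=0\), contrary to \(q(\widetilde Z)>0\).
\end{proof}

\subsection{Anticanonical models}\label{sec:anti}

For \(\Gamma_4,\Gamma_5,\Gamma_6\), the curve \(\Lambda\) has eleven components, so \(K_Y^2=-1\). It contains a diagram \(\Phi\) of type \(\widetilde E_6,\widetilde E_6,\widetilde E_7\), respectively, and a \((-2)\)-curve \(A\) with \(A\cdot\Phi=1\).

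We claim that the divisor \(G\) of Section~\ref{sec:affine} is a \((-1)\)-curve. Since \(K_Y\cdot G=-1\), the Hodge index theorem shows that \(G\) contains a \((-1)\)-curve \(G_1\). Then \((G-G_1)^2=0\), so \(G-G_1\equiv c\Phi\), where \(c=1-G_1\cdot A\in\{0,1\}\). If \(c=1\), we obtain an elliptic fibration with section \(A\). It has no multiple fibers, so \(G-G_1\sim\Phi\) and \(K_Y\sim G_1\), which is impossible. This proves the claim.

Contract \(G\) to a point \(p\) of a surface \(Y'\), and keep the names of the other curves. Then \(-K_{Y'}\sim\Phi\) is nef. A component \(\Theta\) of \(\Lambda\) acquires multiplicity \((K_Y+\Phi)\cdot\Theta\) at \(p\). In particular, \(A\) is a \((-1)\)-curve through \(p\). All intersection numbers below are taken on \(Y'\).

A class \(S\) with \(S^2=-1\) and \(S\cdot\Phi=1\) which is nonnegative on all \((-2)\)-curves is the class of a \((-1)\)-curve. Indeed, it is effective by Riemann--Roch, so it is negative on some \((-1)\)-curve \(S'\). Then \((S-S')^2\ge0\) and \((S-S')\cdot\Phi=0\). Thus \(S=S'+c\Phi\), and \(S^2=-1\) gives \(c=0\).

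Contracting such a curve \(S\) gives a weak del Pezzo surface of degree one. Its anticanonical model is a Weierstrass sextic in \(\PP(1,1,2,3)\). The image \(O\) of \(\Phi\) is a cuspidal anticanonical curve, with its cusp at a singular point of type \(E_6\) or \(E_7\). The image \(p_0\) of \(S\) is a smooth point of \(O\). We take \(O\) as the curve at infinity and use affine coordinates \(s,x,y\) of weights \(1,2,3\). The \((-1)\)-curves of the del Pezzo surface, called \emph{lines}, are given by polynomials \(x(s),y(s)\) of degrees at most two and three. A line passes through the cusp exactly when \(\deg x\le1\).

\subsection{The diagram \(\widetilde E_6\)}

\begin{lemma}\label{lem:E6}
The graphs \(\Gamma_4\) and \(\Gamma_5\) do not occur.
\end{lemma}
\begin{proof}
\emph{The normal form.} Let \(R\) be the image of the \((-4)\)-curve. It has a triple point at \(p\), with \(R^2=5\) and \(R\cdot\Phi=1\). Thus \(S=R-3\Phi\) is a \((-1)\)-curve, and it is disjoint from \(A\). In the corresponding model, \(R\) is cut out by an equation of weight three. It avoids the singular points and has a double point at \(p_0\). The \(E_6\)-point gives an equation
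\[
y^2=x^3+Q(x,s),
\]
where \(Q\) has degree two and contains \(s^2\). The line \(A\) passes through the cusp. Since \(y^2\) has even degree on \(A\), the coordinate \(x\) is constant there. After translations, \(p=(s,x,y)=(0,0,y_0)\), and \(A\) is \(x=0\), \(y=y_0+cs\), with \(c\ne0\).

The equation of \(R\) involves \(y\). Otherwise \(R\) would be the preimage of a smooth curve in the \((s,x)\)-plane and would have no triple point. Write it as \(y=H(x,s)\), where \(H\) is a combination of \(1,s,s^2,s^3,x,xs\). The triple point means \(Q\equiv H^2\) modulo \((x,s)^3\). Since \(p\) is a smooth point of the model, \(y_0\ne0\). Scale the coordinates so that \(y_0=1\) and \((x/s^2,y/s^3)=(1,1)\) at \(p_0\). Restriction to \(A\) gives \(H(0,s)\equiv1+cs\) modulo \(s^3\). The double point at \(p_0\) says that the part of weight three is the tangent line of \(O\), and that the part of weight two vanishes at \(p_0\). Hence \(H=1+cs+\frac32xs-\frac12s^3\), and the surface is
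\[
y^2=x^3+3xs+(1+cs)^2.
\]
Put \(\theta=3/c\), \(u=y-(1+cs+\theta x/2)\), and \(v=y+(1+cs+\theta x/2)\). Then
\[
uv=x(x-\xi_1)(x-\xi_2),\qquad \xi_1+\xi_2=\frac9{4c^2},\qquad \xi_1\xi_2=-\frac3c,
\]
and \(A=\{u=x=0\}\). Put \(\xi_0=0\).

The divisor classes orthogonal to the \(E_6\)-curves form the lattice \(\Z K\oplus A_2\). Restrict such a class to \(O\) and sum the additive coordinate \(sx/y\) over the resulting points. We call this sum its \emph{period}. The class \(K\) has period zero, and \(p_0\) has coordinate one. For \(\{i,j,k\}=\{0,1,2\}\) with \(\xi_i\ne\xi_j\), the formulas
\begin{equation}\label{eq:lines}
x=\xi_k+f(f-\theta),\qquad v=(x-\xi_i)f,\qquad u=(x-\xi_j)(f-\theta)
\end{equation}
parametrize a line avoiding the cusp. Its period is \((\xi_j-\xi_i)/(2c)\). If the affine surface is singular, then \(\xi_1=\xi_2\), so \(c^3=-27/64\) and \(\xi_1/(2c)=-4/3\). The exceptional \((-2)\)-curve and the root of a line \eqref{eq:lines} generate \(A_2\). In that case all periods lie in \(\frac43\Z\).

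\emph{The graph \(\Gamma_4\).} The last curve of the chain \([2^3,3,2]\) is disjoint from \(\Phi\) and \(S\), so the affine surface is singular. The image of the \((-3)\)-curve is disjoint from \(\Phi\) and has intersection three with \(S\). Its period is \(3\notin\frac43\Z\), a contradiction.

\emph{The graph \(\Gamma_5\).} The last curve \(T\) of \([2,2,4,2]\) becomes a line through \(p_0\). Its period is one, so the \(\xi_i\) are distinct and the six lines \eqref{eq:lines} account for all roots of \(A_2\). Since \(T\) is disjoint from \(A\), it has \(i=0\); let \(j=1\). Then \(\xi_1=2c\), whence \(\xi_2=-4c/5\) and \(c^3=15/8\). Rescale \(x,u,v,\theta\) with weights \(2,3,3,1\) so that
\begin{equation}\label{eq:theta}
uv=x(x-5)(x+2),\qquad \theta^2=12.
\end{equation}
At \(p_0\), the function \(x(v-u-\theta x)/v\) now has value \(5\).

We use the symmetric coordinates of Noumi--Yamada~\cite{NY}. For \(\kappa\in\C^3\), complete the plane \(z_1+z_2+z_3=\theta\) as follows. Blow up \(\PP^2\) three times over each point \(z_i=0\) at infinity, so that \(1/z_{i+1}\) and \(z_{i+1}(z_iz_{i+1}-\kappa_i)\) are coordinates along the last exceptional curve \(C_i\). Denote the result by \(Y(\kappa)\). The rest of its boundary is a diagram \(\widetilde E_6\) of \((-2)\)-curves; let \(\Phi_i\) be the end meeting \(C_i\). The function \(z_i\) has simple poles on \(\Phi_j\) and \(C_j\) for \(j\ne i\), and a simple zero on \(\Phi_i\). Its zero on \(C_i\) is simple if \(\kappa_i\ne0\) and double if \(\kappa_i=0\).

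A birational map of smooth projective surfaces is an isomorphism if it and its inverse can contract only \((-2)\)-curves. It follows that
\[
z_1=v/x,\qquad z_2=-u/(x+2)
\]
identify \(Y'\) with \(Y(7,-5,-7)\), where \(C_1=\{v=0,\,x=-2\}\), \(C_2=A\), and \(C_3=S\). Likewise, for \(\kappa_i\ne0\), the B\"acklund substitution \(z_{i\pm1}\mapsto z_{i\pm1}\mp\kappa_i/z_i\) gives new coordinates of the same kind. It replaces \(\kappa_i,\kappa_{i\pm1}\) by \(-\kappa_i,\kappa_{i\pm1}+\kappa_i\), and interchanges \(C_i\) with the line \(z_i=0\).

Let \(R'\) be the image of the \((-3)\)-curve. It has a double point at \(p\) and meets \(\Phi\) once, on \(\Phi_1\). Put \(r_i=R'\cdot C_i\); then \(r_2=2\) and \(r_3=3\). Away from \(\Phi\), the divisor of \(z_1z_3+7\) is \(T+C_1+C_3-2C_2\), and this function has order zero on \(\Phi_1\). Since \(R'\cdot T=0\), we get \(r_1=1\). The divisor of \(z_i\) shows that the \(i\)-th substitution replaces \(r_i\) by \(r_{i+1}+r_{i-1}-r_i+1\) if \(i\ne1\), and by \(r_2+r_3-r_1-1\) if \(i=1\). Apply the substitutions \(3,2,1\) in turn:
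\[
\begin{array}{c|cccc}
\kappa&(7,-5,-7)&(0,-12,7)&(-12,12,-5)&(12,0,-17)\\
(r_1,r_2,r_3)&(1,2,3)&(1,2,1)&(1,1,1)&(0,1,1)
\end{array}
\]
After the second step, \(A\) is the line \(z_2=0\). After the third, \(R'\) is disjoint from \(C_1\), so \(p\) lies in the affine plane, on \(A=\{z_1z_2=12\}\).

In the last coordinates, \(\psi=z_2(z_1z_3+17)\) is regular off \(\Phi\cup C_1\) and has a simple pole on \(\Phi_1\). It thus has degree at most one on the singular curve \(R'\), and is constant there. Hence \(d\psi=0\) at \(p\), that is,
\[
z_2z_3=z_1z_3+17=z_1z_2=12.
\]
These equations give \(z_3=z_1\), \(z_1^2=-5\), and \(\theta=2/z_1\). Thus \(\theta^2=-4/5\), contrary to \eqref{eq:theta}.
\end{proof}

\subsection{The diagram \(\widetilde E_7\)}

\begin{lemma}\label{lem:E7}
The graph \(\Gamma_6\) does not occur.
\end{lemma}
\begin{proof}
\emph{The normal form.} Let \(C,R,T\) be the images of the curves of \([2,5,2]\), in this order. Then \(C\subset\Phi\), and the other seven components of \(\Phi\) form a reduced chain \(\Sigma\). The curve \(R\) has multiplicity five at \(p\), with \(R^2=20\) and \(R\cdot\Phi=2\). Since \(5>2\), the divisor \(\Phi\) is not a fiber of an elliptic fibration. It follows that \(T\) is the only \((-2)\)-curve outside \(\Phi\), for another one \(T'\) would make \(T+T'\) proportional to \(\Phi\). The class
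\[
S=R-5\Phi-\Sigma-A
\]
therefore satisfies the criterion of Section~\ref{sec:anti}. It has \(S\cdot A=0\) and \(S\cdot T=1\).

The corresponding model has an \(E_7\)-point at infinity, so its equation can be written \(y^2=\kappa^2+4x(s+h-\theta x-x^2)\). Its affine part is smooth, so we may take \(\kappa=1\). The lines through the cusp are \(x=0\), \(y=\pm1\). Choose the sign of \(y\) and the constant \(h\) so that \(A=\{x=0,\,y=1\}\) and \(s(p)=0\). Put \(q=(1+y)/(2x)\). Then
\[
s+h+q=x(x+q^2+\theta).
\]
The line \(T\) passes through \(p_0\) and is disjoint from \(A\). On it, \(x\) is quadratic and \(q\) is linear in \(s\), so both sides of this identity vanish. Thus \(q/s=-1\) at \(p_0\). The functions \(1/q\) and \(\sigma=s+q\) are therefore coordinates along \(S\), and there
\begin{equation}\label{eq:alongS}
s=\sigma-q,\qquad x=-q^2-\theta-(\sigma+h)q^{-2}+O(q^{-4}),\qquad y=2qx-1.
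\end{equation}
The resolution of the \(E_7\)-point shows that \(s,x,y\) have poles of orders \(2,1,1\) along \(C\).

\emph{The equation of \(R\).} Put \(f_0=1\), \(f_1=s\), and
\begin{align*}
f_2&=s^2+x,\qquad f_3=s^3+3sx+y,\qquad f_4=s^4+6s^2x+4sy-3x^2-4\theta x,\\
f_5&=s^5+10s^3x+10s^2y-15sx^2-2xy-20\theta sx-4\theta y-12x,\\
\gamma&=2s^5q-10s^4x-10s^3y+20s^2x^2+5sxy-2x^3\\
&\qquad-\theta(5s^4-10s^2x+x^2)-18s^3-3sx+(4\theta^2+16h)x.
\end{align*}
Substitution of \eqref{eq:alongS} shows that each of these functions is \(O(q)\), and so has at most a simple pole along \(S\). For example, the parts of top weight of \(f_j\) and \(\gamma\) give \(\sigma^{j-1}(s-(j-1)q)\) and \(2q\sigma^5\) at \(x=-q^2\), \(y=-2q^3\).

Suppose that a polynomial of weight \(j\ge1\) has at most a simple pole along \(S\). Its leading part is a section of degree \(j\) on the cuspidal curve \(O\), vanishing to order at least \(j-1\) at \(p_0\). Such a section is unique up to a scalar and does not vanish at the cusp. For \(j\le5\), the polynomial is therefore a combination of \(f_0,\ldots,f_j\). For \(j=6\), it contains \(s^6\) and has a pole of order twelve along \(C\).

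Let \(g\) be a function with divisor \(R-(S+A+\Sigma+5\Phi)\). Since \(R\) cuts out \(5p\) on \(A\), we may scale \(g\) so that \((xg)|_A=2s^5\). Then \(g-\gamma\) is a polynomial of weight at most six, with poles of order at most one along \(S\) and at most ten along \(C\). Hence
\[
g=\gamma+af_4+bf_5+c_3f_3+c_2f_2+c_1s+c_0.
\]

\emph{The fivefold point.} The multiplicity of \(R\) at \(p\) gives \(g-2s^5q\in(s,x)^4\). Modulo this ideal,
\[
y=1+2hx+2sx-2(\theta+h^2)x^2-4hsx^2+(4h^3+4h\theta-2)x^3.
\]
The coefficients of \(s^3\) and \(s^2\) give \(c_3=28\) and \(c_2=-10b\). Those of \(s^2x,\,sx,\,x,\,sx^2,\,x^2,\,x^3\) give, in this order,
\begin{align*}
5\theta+7a+10hb&=0,\\
71+4ha-14\theta b&=0,\\
\theta^2+18h-\theta a-6b-2h\theta b&=0,\\
102h+19b+8a(\theta+h^2)-16h\theta b&=0,\\
\theta+3a+4hb+8(7-\theta b)(\theta+h^2)&=0,\\
-29+6\theta b+2h^2b+8h(7-\theta b)(\theta+h^2)&=0.
\end{align*}
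To the sixth equation add \(h/5\) times the first and \(-h\) times the fifth. This gives \(30\theta b-8ha=145\). Together with the second equation, it yields \(\theta b=3/2\) and \(ha=-25/2\). The first equation, multiplied by \(\theta\), and the third and fourth equations become
\[
5\theta^2+7\theta a+15h=0,\qquad \theta^2-\theta a+15h-6b=0,\qquad 8\theta a+19b-22h=0.
\]
Thus \(b=18h\), \(\theta a=-40h\), and \(\theta^2=53h\), so \(a/\theta=-40/53\). On the other hand, \(a/\theta=18ha/(\theta b)=-150\). This is a contradiction.
\end{proof}

\section{Characters of the canonical cover}\label{sec:char}

For a cyclic quotient in Theorem~\ref{thm:main}, the canonical cover is a rational double point and \(\mathcal P=0\). Assume that \(V\) is noncyclic. We recall the description of \(B\) in Park--Shin~\cite[Section~5.3 and Corollary~5.4]{PS}. One has \(0\le\alpha<1\), and \(B=\bigoplus_{j\in\Z/r}N_j\) is a domain graded by nonnegative rational weights. For an integer \(j\), the weights of \(N_j\) have the form \(k+j\alpha\) with \(k\in\Z\). The corresponding piece is \(H^0(\PP^1,\cO(\delta_j(k)))\), where
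\[
\delta_j(k)=dk+(t-2)j-\sum_i\Bigl\lceil\frac{ka_i+j}{n_i}\Bigr\rceil.
\]
The multiplicity \(p_j\) is the dimension of the part of \(N_{1-j}\) of weight at most \(\alpha\). Put \(I=\{j\in\Z/r:p_j\ne0\}\). Then \(1\in I\), and \(|I|=p_g(B)\) because \(p_j\le1\) \cite[Theorem~5.1]{PS}.

\begin{lemma}\label{lem:cubic}
One has \(1\notin I+I\) and \(1\notin I+I+I\).
\end{lemma}
\begin{proof}
Suppose that \(1\) is a sum of \(m+1\) elements of \(I\), where \(m\in\{1,2\}\). Multiplying corresponding homogeneous elements gives a nonzero element of \(N_m\) of weight \(k+m\alpha\le(m+1)\alpha\). Since weights are nonnegative and \(\alpha<1\), we have \(-m<k\le0\). For \(m=1\), this contradicts \(\delta_1(0)=-2\).

Let \(m=2\) and \(t=3\). Then \(\delta_2(0)=-1\) and \(\delta_2(-1)=2-d-\#\{i:a_i=1\}\). The latter is negative, because every graph with \(d=2\) in \cite[Table~1]{PS} has two arms of one vertex. This is again a contradiction.

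For \(t=4\), we compute \(I\). By \cite[Table~2 and Proposition~10.2]{PS}, one has \(d=3\), and three arms \([l_i]\) form a Euclidean triple with least common multiple \(n=3,4,6\). With \(q=3,2,1\), respectively, and some \(P\ge2\), one has
\[
n_4=qP(P-1)+1,\qquad a_4=n_4-qP+1,\qquad \alpha=1-1/P,\qquad r=nP.
\]
A weight at most \(\alpha\) has the form \(\nu/P\), where \(0\le\nu<P\). With \(z=k+j\), this means \(j=Pz-\nu\). Substitution gives
\[
\delta_j(k)=z-\sum_{i=1}^3\lceil z/l_i\rceil+\lfloor qP\nu/n_4\rfloor.
\]
The last term vanishes. Thus \(\delta_j(k)\) is zero if \(n\mid z\) and negative otherwise. It follows that \(I=\{1,\ldots,P\}\). No integer between \(3\) and \(3P\) is congruent to one modulo \(nP\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The first assertion is Lemma~\ref{lem:cubic}. For the bound, we use the Kemperman--Scherk theorem~\cite{Ke}: if finite subsets \(X,X'\) of an abelian group contain zero, and \(0+0\) is the only representation of zero in \(X+X'\), then \(|X+X'|\ge|X|+|X'|-1\). Take \(X=I\cup\{0\}\) and \(X'=I-1\). The hypothesis holds because \(1\notin I+I\). Since \(0\notin I\), we obtain \(|X+X'|\ge2|I|\). By Lemma~\ref{lem:cubic}, the set \(X+X'\) is disjoint from \(-I\). Hence \(3|I|\le r\).

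For \(r=2\), equality holds for \(\frac14(1,1)\). For \(r=3\), it holds for \((4;(3,1),(3,1),(3,1))\), since \(p_1=1\). For \(r\ge4\), take \(d=2\) and the arms \([3]\), \([3]\), \([2^{r-4},4,r]\), which belong to family~1(e) of \cite[Table~1]{PS}. This singularity has index \(r\) \cite[Proposition~12.1]{PS}, and \(\alpha=1-3/r\). Since \(\delta_{-1}(1)=0\), there is a nonzero \(w\in N_{-1}\) of weight \(3/r\). The powers \(w^m\) with \(0\le m<\lfloor r/3\rfloor\) have distinct weights at most \(\alpha\). Thus \(p_g(B)=\lfloor r/3\rfloor\).
\end{proof}

\end{document}
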